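\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcounter{itemcounter}
\numberwithin{itemcounter}{section}
\newtheorem{assumption}[itemcounter]{Assumption}
\newtheorem{thm}[itemcounter]{Theorem}
\newtheorem{lem}[itemcounter]{Lemma}
\newtheorem{prop}[itemcounter]{Proposition}
\newtheorem{cor}[itemcounter]{Corollary}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

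\title{Picard groups for principal blocks of $p$-constrained groups and the $p$-adic $F^*$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ and $H$ be finite groups, each with a self-centralising normal $p$-subgroup. We prove that every isomorphism between their $p$-adic group rings is a group isomorphism, up to a linear character and an inner automorphism. This removes the hypothesis on ideals from the $F^*$-theorem of Roggenkamp and Scott, and answers Scott's question on the conjugacy of defect groups under automorphisms of the principal block for all $p$-constrained groups. For odd $p$ we prove the same statement for all Morita equivalences, so the Picard group of such a block consists of linear source bimodules. For $p=2$ the statement on Morita equivalences is proved under an extra condition on the groups.
\end{abstract}

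\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\cO$ of characteristic zero whose residue field $k$ is algebraically closed of characteristic $p$. We allow $\cO$ to be ramified. A finite group $G$ has \emph{characteristic $p$} if $C_G(O_p(G))\leq O_p(G)$, or equivalently $F^*(G)=O_p(G)$. In this case $\cO G$ is a single block. The principal block of a $p$-constrained group is the group algebra of its quotient by $O_{p'}$, and this quotient has characteristic $p$. So the algebras $\cO G$ are exactly the principal blocks of $p$-constrained groups. Examples of groups of characteristic $p$ are the proper parabolic subgroups of simple groups of Lie type in the defining characteristic and the models of constrained fusion systems. The quotient $G/O_p(G)$ can be any finite group without non-trivial normal $p$-subgroups.

For a block $b$, let $\Pic(b)$ be the group of isomorphism classes of invertible $b$-$b$-bimodules. Boltje, Kessar and Linckelmann~\cite{bkl} studied the subgroups $\cL(b)\leq\cE(b)$ of bimodules with linear and with endopermutation source. A Morita equivalence with endopermutation source preserves defect groups and fusion systems, so one wants to know when all Morita equivalences are of this kind. For $p$-groups this follows from the work of Roggenkamp and Scott~\cite{rs} and Weiss~\cite{weiss}. Livesey~\cite{livesey} proved that $\Pic(b)=\cL(b)$ when $b$ has normal abelian defect group and abelian inertial quotient. Livesey and Marchi~\cite{lm} extended this to all blocks with normal defect group, with a restriction when $p=2$.

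An older form of the problem is part of Scott's defect group question~\cite{scott87,scott90}. Given an augmentation preserving automorphism $\alpha$ of the principal block of $\ZZ_pG$ and a Sylow $p$-subgroup $P$ of $G$, is $\alpha(P)$ conjugate to $P$ by a unit? The main result for groups of characteristic $p$ is the $F^*$-theorem of Roggenkamp and Scott (see~\cite{hk,hertweck}). It says that $\alpha(G)$ is conjugate to $G$, \emph{provided} that $\alpha$ stabilises the kernel of $\ZZ_pG\to\ZZ_p(G/N)$ for some self-centralising normal $p$-subgroup $N$. For automorphisms of $\ZZ G$ the proviso is supplied by the normal subgroup correspondence, whose proof does not work over $\ZZ_p$. Our first theorem removes it.

\begin{thm*}[\ref{thm:iso}]
Let $p$ be any prime, $G$ and $H$ finite groups of characteristic $p$ and $\alpha:\cO G\to\cO H$ an $\cO$-algebra isomorphism. Then there are a group isomorphism $\phi:G\to H$, a homomorphism $\lambda:G\to\cO^\times$ and a unit $a\in\cO H$ such that $\alpha(g)=\lambda(g)a\phi(g)a^{-1}$ for all $g\in G$.
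\end{thm*}

The same then holds over $\ZZ_p$, and Scott's question above has a positive answer for every $p$-constrained group (Corollary~\ref{cor:scott}). For odd $p$ we obtain all Morita equivalences.

\begin{thm*}[\ref{thm:morita}]
Let $p>2$ and let $G$ and $H$ be finite groups of characteristic $p$. Every Morita equivalence between $\cO G$ and $\cO H$ is induced by a group isomorphism and a linear character. In particular,
\[
\Pic(\cO G)=\cL(\cO G)\simeq\Hom(G,\cO^\times)\rtimes\Out(G).
\]
\end{thm*}

For $p=2$ we reach the same conclusion only under a further hypothesis. It holds, for example, when $O_2(G)$ and $O_2(H)$ are abelian.

\begin{thm*}[\ref{thm:morita2}]
Let $p=2$ and let $G$ and $H$ be finite groups of characteristic $2$. Suppose that $O_2(G)$ has an elementary abelian subgroup whose centraliser in $G$ is a $2$-group, and likewise for $H$. Then the conclusions of Theorem~\ref{thm:morita} hold.
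\end{thm*}

We do not treat non-principal blocks of $p$-constrained groups, since the trivial module is used in an essential way.

As in~\cite{livesey,lm}, the task is to recognise the characters with a given normal $p$-subgroup in their kernel, so that Weiss' criterion can be applied. Those papers do this by comparing lifts of simple modules, which in our setting need not exist. We use support varieties instead. They attach to a Morita equivalence a functor between the module categories of two centralisers, and counting dimensions shows that these functors are as small as possible. The orthogonality relations then match the class sums of two elements of order $p$. The three theorems do not depend on the classification of finite simple groups.

All groups are finite, all modules are finitely generated and modules over $\cO$ are free over $\cO$. We fix a generator $\pi$ of $J(\cO)$ and write a bar for reduction modulo $\pi$. We set $q=p$ if $p>2$ and $q=4$ if $p=2$. A $G$-$H$-bimodule is regarded as a module for $G\times H$ via $(g,h)m=gmh^{-1}$, and for an isomorphism $\phi$ between subgroups of $G$ and $H$ we write $\Delta\phi$ for its graph. Induction and restriction are denoted by $\up$ and $\down$, and $\otimes_H$ is the tensor product over the group algebra of $H$. The augmentation ideal of $\cO K$ is $I(K)$, and $g_p$ and $g_{p'}$ are the $p$-part and $p'$-part of a group element $g$.

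In $\S$\ref{sec:var} we construct the functors between centralisers and use them to show that simple modules keep their dimensions. In $\S$\ref{sec:local} we describe an isomorphism of group algebras over $k$ at an element of order $p$. The main theorems are proved in $\S$\ref{sec:main}.

\section{Support varieties}\label{sec:var}

We begin with the group theory that we need.

\begin{lem}\label{lem:groups}
Let $G$ have characteristic $p$.
\begin{enumerate}[(i)]
\item If $K$ is a normal $p$-subgroup of $G$, then $KC_G(K)/K$ has characteristic $p$.
\item If $p>2$ and $E$ is a maximal elementary abelian subgroup of $O_p(G)$, then $C_G(E)$ is a $p$-group.
\item If $s$ is a non-trivial $p'$-automorphism of a $p$-group $Q$, then $q$ divides $[Q:C_Q(s)]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The normal subgroup $C=C_G(K)$ has characteristic $p$, and $KC/K\simeq C/Z(K)$. A $p'$-element of $C$ centralising $O_p(C)/Z(K)$ also centralises $Z(K)$, hence $O_p(C)$, and so it is trivial.

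(ii) A $p'$-element centralising $E$ fixes every element of order $p$ in $C_{O_p(G)}(E)$. It therefore centralises this group by~\cite[Theorem 5.3.10]{gor}, and then $O_p(G)$ by~\cite[Theorem 5.3.4]{gor}.

(iii) If $p=2$ and the index were $2$, then $s$ would centralise both $C_Q(s)$ and $Q/C_Q(s)$.
\end{proof}

For a group $H$, let $H^\bullet(H,k)$ be the cohomology ring if $p=2$ and its even part otherwise. Let $V_H$ be its maximal ideal spectrum and $V_H(X)$ the variety of a $kH$-module $X$. We use the following facts freely (see~\cite[Chapter 5]{benson}).
\begin{enumerate}[(V1)]
\item $X$ is projective if and only if $V_H(X)=\{0\}$. Tensor products, restriction and induction of modules correspond to intersections, preimages and images of varieties. If $V_H(X)\cap V_H(Y)=\{0\}$, then $\underline{\Hom}(X,Y)=\Ext^1(X,Y)=0$.
\item (Carlson) If $V_H(X)$ is the union of two closed homogeneous subvarieties meeting in $\{0\}$, then $X$ has a corresponding direct sum decomposition. Every closed homogeneous subvariety is the variety of a module built, in the stable category, from finitely many syzygies of $k$ by taking cones.
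\item (Quillen) For an elementary abelian $p$-group $E$ we have $V_E=k\otimes_{\mathbb{F}_p}E$. Let $V_E^+$ be the set of points not coming from a proper subgroup. Every $y\in V_H$ is the image of some $\dot y\in V_E^+$ with $E\leq H$. The pair $(E,\dot y)$, which we call an \emph{origin} of $y$, is unique up to conjugacy and its stabiliser is $C_H(E)$. The image of $V_E^+$ in $V_H$ is open in the image of $V_E$, which is closed.
\item (Avrunin--Scott) Fix a basis $e_1,\dots,e_n$ of $E$. For $y=\sum y_i\otimes e_i\neq0$, set $t_y=\sum y_i^{1/p}(e_i-1)$ if $p>2$ and $t_y=\sum y_i(e_i-1)$ if $p=2$. Then $y\in V_E(X)$ if and only if $X$ is not free over the group $\langle 1+t_y\rangle$ of order $p$.
\end{enumerate}
For $0\neq y\in V_H$ we choose an origin $(E,\dot y)$ and write $C_H(y)=C_H(E)$ and $t_y=t_{\dot y}$. We also regard $y$ as a point of $V_{C_H(y)}$. An element $v$ of order $p$ gives a point $x_v$ with origin $(\langle v\rangle,1\otimes v)$, and we take $t_{x_v}=v-1$. By (V3), $x_v=x_w$ in $V_H$ only if $v$ and $w$ are conjugate.

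Let $R=\langle r\rangle$ have order $p$. We denote the lines through $(x_r,y)$ in $V_{R\times C_H(y)}$ and in $V_{R\times H}$ by $\ell_y$ and $\tilde\ell_y$ respectively. The next lemma is a special case of results of Benson~\cite{benson95}. Because of the factor $R$, the centraliser appears in place of the stabiliser of a line.

\begin{lem}\label{lem:line}
Let $H$ be any group, $0\neq y\in V_H$ and $C=C_H(y)$.
\begin{enumerate}[(i)]
\item Let $X_0$ be a $k(R\times C)$-module with variety $\ell_y$. Then $X_0\up^{R\times H}\down_{R\times C}=X_0\oplus X_1$, where the variety of $X_1$ meets $\ell_y$ in $\{0\}$. Induction gives an isomorphism $\underline{\End}(X_0)\simeq\underline{\End}(X_0\up^{R\times H})$.
\item Let $X$ be a $k(R\times H)$-module with variety $\tilde\ell_y$. Then $X\down_{R\times C}=X_0\oplus X_1$, where $X_0$ has variety $\ell_y$ and the variety of $X_1$ meets $\ell_y$ in $\{0\}$. The natural map $X_0\up^{R\times H}\to X$ is a stable isomorphism.
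\end{enumerate}
\end{lem}

\begin{proof}
(i) By the Mackey formula, $X_1$ is a sum of modules induced from ${}^hX_0\down_{R\times(C\cap{}^hC)}$ with $h\notin C$. If the variety of one of them contains $(x_r,y)$, then some $z\in V_{C\cap{}^hC}$ maps to $y\in V_C$ and to ${}^hy\in V_{{}^hC}$. As $E\leq Z(C)$, the pair $(E,\dot y)$ is the only origin of $y$ in $C$, and its $h$-conjugate is the only origin of ${}^hy$ in ${}^hC$. An origin of $z$ is equal to both, so $h\in C$, a contradiction. The last claim follows from Frobenius reciprocity and (V1).

(ii) The preimage of $\tilde\ell_y$ in $V_{R\times C}$ is a finite union of lines, so (V2) gives the decomposition. The cone of the natural map has variety contained in $\tilde\ell_y$. By (i), the variety of its restriction to $R\times C$ does not contain $\ell_y$. Hence the cone is projective.
\end{proof}

The following consequence is also contained in~\cite{benson95}.

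\begin{lem}\label{lem:cohom}
If $0\neq y\in V_H(X)$ and $C_H(y)$ is a $p$-group, then $H^n(H,X)\neq0$ for some $n$.
\end{lem}

\begin{proof}
Let $R$ act trivially on $X$, and choose a $k(R\times H)$-module $L$ with variety $\tilde\ell_y$ as in (V2). If $H^*(H,X)=0$, then $H^n(R\times H,X\otimes L)=0$ for large $n$. But by Lemma~\ref{lem:line}(ii), $X\otimes L$ is stably induced from a non-projective module for a $p$-group, and such a module has non-zero cohomology in every degree.
\end{proof}

We will work in the following two situations, both of which are symmetric in $G$ and $H$.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item $G$ and $H$ have characteristic $p$, and $M$ is a $kG$-$kH$-bimodule inducing a Morita equivalence with $M\otimes_Hk\simeq k$.
\item In addition to (i), $kG=kH$ is one algebra $\Lambda$ and $M=\Lambda$. This will be assumed in $\S$\ref{sec:local}.
\end{enumerate}
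\end{assumption}

Under Assumption~\ref{ass}(i), the functor $M\otimes_H-$ induces a graded isomorphism $\theta:H^\bullet(H,k)\to H^\bullet(G,k)$. Let $\Theta:V_G\to V_H$ be the corresponding isomorphism of varieties.

\begin{lem}\label{lem:graph}
Suppose Assumption~\ref{ass}(i) holds.
\begin{enumerate}[(i)]
\item $V_{G\times H}(M)$ is contained in the graph of $\Theta$.
\item $V_H(X)=\Theta(V_G(M\otimes_HX))$ for every $kH$-module $X$.
\item If $0\neq x\in V_G$ and $r=1+t_x$, then the variety of $M$ as a $k(\langle r\rangle\times H)$-module is $\tilde\ell_{\Theta(x)}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $M$ is invertible, $\Ext^*_{k(G\times H)}(M,M)\simeq HH^*(kG)$. The functor $-\otimes_Hk$ induces a ring homomorphism from this ring to $H^*(G,k)$, which is left inverse to the canonical map $H^*(G,k)\to HH^*(kG)$. Since $kG$ is a block, the canonical map is an isomorphism modulo nilpotent elements~\cite{linck10}. So our homomorphism has nil kernel. For homogeneous $\zeta\in H^\bullet(H,k)$, the classes $\theta(\zeta)\otimes1$ and $1\otimes\zeta$ give elements of $\Ext^*_{k(G\times H)}(M,M)$ with the same image $\theta(\zeta)$. Their difference is therefore nilpotent. This proves (i), and applying $-\otimes_HX$ gives (ii).

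For (iii), let $(E,\dot x)$ be the origin of $x$ and let $E'\leq H$ be elementary abelian. Apply (V4) to $\langle r\rangle\times E'$ and to $E\times E'$. It shows that $(cx_r,y)$ lies in $V_{\langle r\rangle\times E'}(M)$ if and only if $(c\dot x,y)$ lies in $V_{E\times E'}(M)$, for $c\in k$. By (i), the variety in question is contained in $\tilde\ell_{\Theta(x)}$. It is non-zero because $M\otimes_Hk$ is not free over $\langle r\rangle$.
\end{proof}

If $1+t$ has order $p$ and acts on $X$, we set $\hat H(t,X)=\ker(t|_X)/t^{p-1}X$. This is Tate cohomology in degree zero, so it is half exact and vanishes on free modules. Moreover
\begin{equation}\label{eq:dim}
\dim\hat H(t,X)\leq\dim X,\quad\text{with equality if and only if }tX=0.
\end{equation}
In the case of equality, $\hat H(t,X)=X$.

\begin{prop}\label{prop:functor}
Suppose Assumption~\ref{ass}(i) holds, and let $0\neq x\in V_G$ and $y=\Theta(x)$. There is a half exact additive functor $F_x$ from $kC_H(y)$-modules to $kC_G(x)$-modules such that
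\[
F_x(X\down_{C_H(y)})\simeq\hat H(t_x,M\otimes_HX)
\]
for every $kH$-module $X$.
\end{prop}

\begin{proof}
Set $R=\langle1+t_x\rangle$. By Lemma~\ref{lem:graph}(iii) we can apply Lemma~\ref{lem:line}(ii) to $M$, giving $M\down_{R\times C_H(y)}=M_0\oplus M_1$. Define
\[
F_x(T)=\hat H(t_x,M_0\otimes_{C_H(y)}T).
\]
This is half exact because $M_0$ is projective over $C_H(y)$. A projective bimodule tensored with $T$ is free over $R$, so $\underline{\End}(M_0)$ acts naturally on $F_x(T)$. Left multiplication by $C_G(x)$ commutes with $R\times H$, and so gives an algebra homomorphism $kC_G(x)\to\underline{\End}_{k(R\times H)}(M)\simeq\underline{\End}(M_0)$. This makes $F_x(T)$ a $kC_G(x)$-module. The required isomorphism is induced by the stable isomorphism $M_0\up^{R\times H}\to M$.
\end{proof}

We write $F'_y$ for the functor in the opposite direction, obtained from the inverse bimodule $M^*$. The next result reduces Morita equivalences to isomorphisms.

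\begin{prop}\label{prop:degrees}
Let $G$ and $H$ have characteristic $p$. Suppose that $O_p(G)$ has an elementary abelian subgroup whose centraliser in $G$ is a $p$-group, and likewise for $H$. Then every Morita equivalence between $\cO G$ and $\cO H$ is induced by an algebra isomorphism.
\end{prop}

\begin{proof}
We may assume that $G$ and $H$ are non-trivial. By hypothesis there is a point $0\neq x\in V_G$ with origin in $O_p(G)$ such that $C_G(x)$ is a $p$-group. Let $U$ be an $\cO G$-$\cO H$-bimodule inducing the equivalence, and set $M=\overline U$ and $S=M\otimes_Hk$.

Morita equivalences preserve heights of characters~\cite[Lemme 1.6]{broue}, so $p\nmid\dim S$ and $\End_k(S)=k\oplus T$ for some $kG$-module $T$. Hence
\[
H^n(H,k)\simeq\Ext^n_{kG}(S,S)\simeq H^n(G,k)\oplus H^n(G,T).
\]
By symmetry $\dim H^n(G,k)\geq\dim H^n(H,k)$, so $H^*(G,T)=0$. As $S$ is simple, $O_p(G)$ acts trivially on $T$. If $T\neq0$, then $x\in V_G(T)$, contradicting Lemma~\ref{lem:cohom}. So $\dim S=1$. After twisting $U$ by a linear character of $G$, Assumption~\ref{ass}(i) holds.

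Set $y=\Theta(x)$. We have $F'_y(k)\simeq k$, and every $kC_G(x)$-module has only trivial composition factors. By half exactness, so does every value of $F'_y$. Now let $T'$ be a simple $kC_H(y)$-module. It is killed by $t_y$ and is a summand of $T'\up^H\down_{C_H(y)}$. So it is a summand of $\hat H(t_y,T'\up^H)$, which is a value of $F'_y$. Therefore $T'$ is trivial.

Since $F_x(k)\simeq k$, half exactness now gives $\dim F_x(Y)\leq\dim Y$ for every $kC_H(y)$-module $Y$. If $X$ is a simple $kH$-module, then $t_x$ kills the simple module $M\otimes_HX$, and so
\[
\dim M\otimes_HX=\dim F_x(X\down_{C_H(y)})\leq\dim X.
\]
By symmetry we have equality. Hence the projective right $\cO H$-module $U$ is free of rank one, and the action of $\cO G$ on $U$ is given by an isomorphism $\cO G\to\End_{\cO H}(U)\simeq\cO H$.
\end{proof}

\section{Centralisers of elements of order $p$}\label{sec:local}

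Throughout this section Assumption~\ref{ass}(ii) holds, so $kG$-modules and $kH$-modules are the same thing. We fix elements $u\in Z(O_p(G))$ and $v\in Z(O_p(H))$ of order $p$ with $\Theta(x_u)=x_v$. Let $Z$ and $Z'$ be their normal closures in $G$ and $H$, which are elementary abelian, and set
\[
C=C_G(u),\qquad D=C_G(Z),\qquad C'=C_H(v),\qquad D'=C_H(Z').
\]
Note that $D$ is the largest normal subgroup of $G$ contained in $C$, and similarly for $D'$.

\begin{lem}\label{lem:count}
We have $[G:C]=[H:C']$ and $J(kD)\Lambda=J(kD')\Lambda$.
\end{lem}

\begin{proof}
The image $\mathcal V$ of $V_Z$ in $V_G$ is irreducible. So for some elementary abelian $E'\leq H$, the image of $V_{E'}^+$ contains a dense open subset of $\Theta(\mathcal V)$. Choose $x$ with origin in $V_Z^+$ such that $y=\Theta(x)$ has origin in $V_{E'}^+$. Then $C_G(x)=D$ and $C_H(y)=C_H(E')$. Let $N'$ be the normal closure of $C_H(y)$ in $H$. The image of $V_{E'}$ contains $\Theta(\mathcal V)$ and hence $x_v$. So $v$ is conjugate into $E'$, and $v\in N'$.

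Let $X$ and $Y$ be $\Lambda$-modules. We claim that
\begin{equation}\label{eq:transport}
t_xY=0\text{ and }X\down_{C_H(y)}\simeq Y\down_{C_H(y)}^{\oplus n}\quad\Longrightarrow\quad X\down_D\simeq Y\down_D^{\oplus n}.
\end{equation}
Indeed, applying $F_x$ gives $\hat H(t_x,X)\simeq Y\down_D^{\oplus n}$. This has the same dimension as $X$, so it is $X\down_D$ by~(\ref{eq:dim}). Using $F'_y$, the same holds with $(t_x,D)$ and $(t_y,C_H(y))$ interchanged.

Taking $Y=k$, we see that $D$ acts trivially on a $\Lambda$-module if and only if $N'$ does. Therefore $k(G/D)$ and $k(H/N')$ are the same quotient $W$ of $\Lambda$. In particular $[G:D]=[H:N']$.

Now $W\down_C\simeq k(C/D)^{\oplus[G:C]}$. Since $v$ acts trivially on $W$, applying $F'_{x_v}$ gives
\[
W\down_{C'}\simeq F'_{x_v}(k(C/D))^{\oplus[G:C]}.
\]
The space of $C'$-fixed points of $W=k(H/N')$ has dimension $[H:C'N']$. Hence
\[
[G:C]\leq[H:C'N']\leq[H:C'].
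\]
By symmetry these are equalities. So $N'\leq C'$, and hence $N'\leq D'$. This gives $[G:D]=[H:N']\geq[H:D']$, and by symmetry again $N'=D'$.

Finally, suppose $X\down_{D'}$ is semisimple. Then $X$ is a quotient of a direct sum of modules $S\down_{D'}\up^H$, with $S$ a simple $\Lambda$-module. Such a module restricts to $D'$ as a multiple of $S\down_{D'}$, and $t_xS=0$. By~(\ref{eq:transport}) and Clifford's theorem, its restriction to $D$ is semisimple. Hence $X\down_D$ is semisimple. This proves $J(kD)\Lambda\subseteq J(kD')\Lambda$, and the other inclusion follows by symmetry.
\end{proof}

\begin{prop}\label{prop:local}
There is a $k(\langle u\rangle\times C')$-module $M_0$, with variety $\ell_{x_v}$ and free of rank one over $kC'$, such that $\Lambda\simeq M_0\up^{\langle u\rangle\times H}$ as $k(\langle u\rangle\times H)$-modules.
\end{prop}

\begin{proof}
Set $R=\langle u\rangle$, and let $\Lambda\down_{R\times C'}=M_0\oplus M_1$ be the decomposition used to define $F_{x_u}$.

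We first show that $M_0\otimes_{C'}T\neq0$ for every simple $kC'$-module $T$. Let $R$ act trivially on $T$, and choose a $k(R\times C')$-module $L$ with variety $\ell_{x_v}$ as in (V2). Since $v$ acts trivially on $T$, the module $T\otimes L$ also has variety $\ell_{x_v}$. Consider
\[
X=(T\otimes L)\up^{R\times H}=\Lambda\otimes_{C'}(T\otimes L)
\]
as a module for $k(R\times H)=k(R\times G)$. By Lemma~\ref{lem:graph}(ii), applied to these two groups, $V_{R\times G}(X)$ is the line through $(x_u,x_u)$. So $X$ is not free under the diagonal action of $R$ on the two tensor factors. On the other hand $M_1\otimes_kT\otimes_kL$ is a projective $k(R\times C')$-module by (V1), so $M_1\otimes_{C'}(T\otimes L)$ is free over $R$. Hence $M_0\otimes_{C'}(T\otimes L)$ is not free over $R$. The functor $Y\mapsto M_0\otimes_{C'}(T\otimes Y)$, from $k(R\times C')$-modules to $kR$-modules, is exact and preserves projectives. If it vanished on $k$, it would send $L$ to a free module. So $M_0\otimes_{C'}T\neq0$.

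Next set
\begin{gather*}
\cQ=\Lambda/J(kD)\Lambda=\Lambda/J(kD')\Lambda,\\
\cQ_C=kC/J(kD)kC,\qquad\cQ_{C'}=kC'/J(kD')kC',
\end{gather*}
and $n=[G:C]=[H:C']$, using Lemma~\ref{lem:count}. Then $\cQ\down_C\simeq\cQ_C^{\oplus n}$ and $\cQ\down_{C'}\simeq\cQ_{C'}^{\oplus n}$, so $\dim\cQ_C=\dim\cQ_{C'}$. As $u\in O_p(D)$, it acts trivially on $\cQ$. Let $B=M_0\otimes_{C'}\cQ_{C'}$. This is a $kR$-summand of $\Lambda\otimes_{C'}\cQ_{C'}\simeq\cQ$, so $u$ acts trivially on it and $B=F_{x_u}(\cQ_{C'})$. By functoriality $B$ is a $kC$-$\cQ_{C'}$-bimodule. Moreover
\[
B^{\oplus n}\simeq F_{x_u}(\cQ\down_{C'})\simeq\cQ\down_C\simeq\cQ_C^{\oplus n},
\]
so $B\simeq\cQ_C$ as left modules.

As a right $\cQ_{C'}$-module, $B$ is projective. By the first part of the proof it is a generator, and hence faithful. The right action therefore embeds $\cQ_{C'}$ in $\End_{kC}(B)^{\rm op}\simeq\cQ_C$. Comparing dimensions, this is an isomorphism, and so $B$ is free of rank one over $\cQ_{C'}$. Since $M_0$ is projective over $kC'$ and $J(kD')kC'$ is nilpotent, $M_0$ is free of rank one over $kC'$.

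Now $M_0\up^{R\times H}$ and $\Lambda$ are stably isomorphic and have the same dimension. The $k(R\times H)$-module $\Lambda$ has no projective summand, because $u$ acts trivially on $\Lambda\otimes_HS$ for every simple module $S$. Hence the two modules are isomorphic.
\end{proof}

\section{Weiss' criterion and the main theorems}\label{sec:main}

We use Weiss' criterion~\cite[Theorem 2]{weiss} in the form proved in~\cite[Theorem 1.2]{msz}.

\begin{thm}\label{thm:weiss}
Let $P$ be a $p$-group, $Q\lhd P$ and $U$ an $\cO P$-module. If $U\down_Q$ is free and $U^Q$ is a permutation $\cO(P/Q)$-module, then $U$ is a permutation module.
\end{thm}

\begin{assumption}\label{ass2}
$G$ and $H$ have characteristic $p$, and $\cO G=\cO H$ is one algebra $A$ on which the two augmentations agree. We are given normal $p$-subgroups $K\lhd G$ and $K'\lhd H$ with $I(K)A=I(K')A$. We set
\begin{gather*}
\bG=G/K,\qquad\bH=H/K',\qquad\bA=\cO\bG=\cO\bH,\\
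\bG_1=KC_G(K)/K,\qquad\bH_1=K'C_H(K')/K'.
\end{gather*}
\end{assumption}

This can always be arranged with $K=K'=1$, and our aim is to enlarge $K$ until it is self-centralising. We start with a version of the first step in the proof of the $F^*$-theorem (compare~\cite[Lemma 4.1]{hk}), which does not need $K$ to be self-centralising.

\begin{lem}\label{lem:conj}
Suppose Assumption~\ref{ass2} holds. After replacing $H$ by a conjugate under $A^\times$, we have $K=K'$, the groups $G$ and $H$ induce the same group of automorphisms of $K$, and $k\bG_1=k\bH_1$ in $\overline\bA$.
\end{lem}

\begin{proof}
The $\cO(K\times K')$-module $A$ is free over $1\times K'$, and $K$ acts trivially on $A^{1\times K'}\simeq\bA$. By Theorem~\ref{thm:weiss}, $A$ has a basis permuted by $K\times K'$. Both $K$ and $K'$ act freely on this basis, and they have the same orbits since $I(K)A=AI(K')$. So each orbit has the form $(K\times K')/\Delta\phi$ for an isomorphism $\phi:K\to K'$. We call $\phi$, taken up to inner automorphisms, the \emph{type} of the orbit.

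The orbits map onto a basis of $\overline\bA$. Let $X_\phi$ be the span of the basis elements of type $\phi$, so that $\overline\bA=\bigoplus_\phi X_\phi$. The group $\Delta\phi$ has fixed points only in orbits of type $\phi$, so $X_\phi$ is the image of $A^{\Delta\phi}$. It follows that $\bG\times\bH$ permutes the $X_\phi$. The stabilisers of a type in $\bG$ and in $\bH$ are $\bG_1$ and $\bH_1$. In particular, left multiplication by an element of $k\bG$ preserves every $X_\phi$ only if that element lies in $k\bG_1$.

The projection of $\overline\bA$ onto the sum of an $\bH$-orbit of non-zero $X_\phi$ commutes with $\bH$. It is therefore left multiplication by an idempotent, which lies in $k\bG_1$ and commutes with $\bG_1$. By Lemma~\ref{lem:groups}(i), $k\bG_1$ is a block, so this idempotent is $1$. Thus $\bH$ is transitive on the non-zero $X_\phi$, and by symmetry so is $\bG$.

Fix $\phi$ with $X_\phi\neq0$. As right modules, $\overline\bA=X_\phi\up_{\bH_1}^{\bH}$, and the transitivity of $\bG$ gives $\overline\bA\down_{\bH_1}\simeq X_\phi^{\oplus[\bH:\bH_1]}$. So $X_\phi\simeq k\bH_1$. Choose $a\in A^{\Delta\phi}$ mapping to a generator of $X_\phi$. Then $a$ is a unit by Nakayama's lemma, and $g=a\phi(g)a^{-1}$ for all $g\in K$. After replacing $H$ by $aHa^{-1}$ we have $K=K'$, and the identity is one of the types. The types that occur are then the automorphisms of $K$ induced by $G$, and also those induced by $H$. Finally, $k\bG_1$ and $k\bH_1$ are both the image of the centraliser $A^K$ of $K$ in $A$.
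\end{proof}

Suppose $K=K'$. The algebra $A^K$ is spanned by the $K$-class sums in $H$. Together with Lemma~\ref{lem:groups}(iii), this gives the following observation, which is essentially~\cite[Proposition 2.1]{hertweck}. If $\sum_{h\in\bH}c_hh$ lies in the image of $A^K$ in $\bA$, then
\begin{equation}\label{eq:div}
c_h\in p\cO\ \text{ if }h\notin\bH_1,\qquad\text{and}\qquad c_h\in q\cO\ \text{ if }h_{p'}\notin\bH_1.
\end{equation}

\begin{prop}\label{prop:enlarge}
Suppose Assumption~\ref{ass2} holds and $\bG_1\neq1$. Then there are normal $p$-subgroups $K_1\lhd G$ and $K_1'\lhd H$ with $K<K_1$ and $I(K_1)A=I(K_1')A$.
\end{prop}

\begin{proof}
We may assume the conclusions of Lemma~\ref{lem:conj}. Then $k\bG_1=k\bH_1$ satisfies Assumption~\ref{ass}(ii). The character of the $\cO(\bG\times\bH)$-module $\bA$ is
\[
\mu(g,h)=\sum_{\chi\in\Irr(\bA)}\chi(g)\chi(h^{-1}).
\]

Choose $u\in\bG_1$ of order $p$ that is central in a Sylow $p$-subgroup of $\bG$, and set $C=C_{\bG}(u)$. Write the class sum of $u$ as $\hat u=\sum_{h\in\bH}c_hh$. Then $c_h=\mu(u,h)/|C|$.

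We will use the following fact several times. Let $U$ be a module over $\cO$ for $\langle u\rangle\times\Gamma$ that is projective over each factor, and suppose its character does not vanish at $(u,h)$. Then
\begin{equation}\label{eq:section}
h_p\text{ has order }p\quad\text{and}\quad(x_u,x_{h_p})\in V_{\langle u\rangle\times\Gamma}(\overline U).
\end{equation}
Otherwise the subgroup of order $p$ in $\langle(u,h)\rangle$ acts freely. Then $U$ is projective over this cyclic group, and its character vanishes at $(u,h)$.

The augmentation of $\hat u$ is prime to $p$. So there is some $h\in\bH$, in a class of size prime to $p$, such that $c_h$ is a unit. Since $\hat u$ reduces into $k\bG_1=k\bH_1$, we have $h\in\bH_1$. By~(\ref{eq:section}), $v=h_p$ has order $p$ and $\overline\bA$ is not free over $\langle(u,v)\rangle$. Now $\overline\bA$ is a direct sum of translates $k\bH_1h'$ with $h'\in\bH$. So after replacing $v$ by a conjugate, $k\bH_1$ is not free over $\langle(u,v)\rangle$. By Lemma~\ref{lem:graph}(i), $\Theta(x_u)=x_v$ in $V_{\bH_1}$. Both $u$ and $v$ centralise Sylow $p$-subgroups, so $u\in Z(O_p(\bG_1))$ and $v\in Z(O_p(\bH_1))$. We are thus in the setting of $\S$\ref{sec:local}.

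Set $C'=C_{\bH}(v)$, and let $X_0$ be the module induced to $\langle u\rangle\times C'$ from the module $M_0$ of Proposition~\ref{prop:local}. Then $X_0$ has variety $\ell_{x_v}$, it is free of rank one over $kC'$, and $\overline\bA\simeq X_0\up^{\langle u\rangle\times\bH}$. By Lemma~\ref{lem:line}(i), $\overline\bA\down_{\langle u\rangle\times C'}=X_0\oplus X_1$, where the two varieties meet in $\{0\}$. The obstructions to lifting this decomposition modulo successive powers of $\pi$ lie in $\Ext^1(X_0,X_1)\oplus\Ext^1(X_1,X_0)=0$. Hence
\[
\bA\down_{\langle u\rangle\times C'}=U_0\oplus U_1,\qquad\overline{U_i}\simeq X_i.
\]
We identify $U_0$ with $\cO C'$. Then $u$ acts as left multiplication by some $w\in\cO C'$ with $w^p=1$, and the character $\mu_0$ of $U_0$ satisfies
\[
\mu_0(u,h)=\sum_{\psi\in\Irr(C')}\psi(w)\psi(h^{-1}).
\]

Apply~(\ref{eq:section}) to $\bA$, $U_0$ and $U_1$. We find that $\mu(u,h)=0$ unless $h_p$ is conjugate to $v$, that $\mu_0(u,h)=0$ unless $h_p=v$, and that $\mu_0(u,h)=\mu(u,h)$ if $h_p=v$. All character values here lie in a cyclotomic field, which we embed in $\mathbb{C}$. The orthogonality relations give
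\begin{align*}
|C|&=\sum_{\chi\in\Irr(\bA)}|\chi(u)|^2=\frac1{|\bH|}\sum_{h\in\bH}|\mu(u,h)|^2\\
&=\frac1{|C'|}\sum_{h\in C'}|\mu_0(u,h)|^2=\sum_{\psi\in\Irr(C')}|\psi(w)|^2\leq\sum_{\psi\in\Irr(C')}\psi(1)^2=|C'|.
\end{align*}
The setting of $\S$\ref{sec:local} is symmetric, so also $|C'|\leq|C|$. Hence $|\psi(w)|=\psi(1)$ for all $\psi$, and $w$ is central in $\cO C'$. The coefficient of $h$ in $w$ is then $\mu_0(u,h)/|C'|$. So $w=vz$, where
\[
z=\sum_{s}c_{vs}s
\]
and $s$ runs over the $p'$-elements of $C'$. The element $z$ is central and $z^p=1$. Its augmentation is $1$, because $\hat u$ has augmentation $[\bG:C]=[\bH:C']$.

We claim that $z=1$. Set $Q=O_p(\bH_1)$, a normal subgroup of $C'$, and let $\tilde z$ be the image of $z$ in $\cO(C'/Q)$. If $s\in C'$ is a $p'$-element, then the $p'$-elements of $sQ$ are the $Q$-conjugates of $s$. So the coefficient of $sQ$ in $\tilde z$ is $[Q:C_Q(s)]c_{vs}$, and all other cosets have coefficient zero. If $1\neq s\in\bH_1$, then $q$ divides $[Q:C_Q(s)]$ by Lemma~\ref{lem:groups}(iii). If $s\notin\bH_1$, then $c_{vs}\in q\cO$ by~(\ref{eq:div}), since $\hat u$ lies in the image of $A^K$. Taking the augmentation into account, $\tilde z\equiv1$ modulo $q$. But if $(1+q\xi)^p=1$, then the binomial expansion shows that $\xi=0$. So $\tilde z=1$. By the formula for its coefficients, $z=1$.

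Therefore $\hat u$ is the class sum of $v$, and $\chi(u)=\chi(v)$ for every $\chi\in\Irr(\bA)$. The normal closures of $u$ in $\bG$ and of $v$ in $\bH$ are non-trivial $p$-groups, and they lie in the kernels of the same irreducible characters. Their preimages $K_1$ and $K_1'$ have the required properties.
\end{proof}

Once $K$ is self-centralising, we are in the situation of the $F^*$-theorem. The account in~\cite{hk,hertweck} is written for automorphisms and for finite extensions of $\ZZ_p$, so we include a proof in our setting. The next lemma plays the role of~\cite[\S2]{hertweck}.

\begin{lem}\label{lem:cocycle}
Let $\Gamma$ be a group and $\rho:\Gamma\to(\cO\Gamma)^\times$ a homomorphism of the form $\rho(h)=(1+p\xi_h)h$, where each $\xi_h\in\cO\Gamma$ has augmentation zero. If $p=2$, assume also that each $\overline{\xi_h}$ is supported on $2$-elements. Then for every $p$-subgroup $Q\leq\Gamma$ there is some $a\in1+p\cO\Gamma$ with $a^{-1}\rho(h)a=h$ for all $h\in Q$.
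\end{lem}

\begin{proof}
The map $h\mapsto\overline{\xi_h}$ is a $1$-cocycle for the conjugation action on $k\Gamma$. Conjugating $\rho$ by an element of $1+p\cO\Gamma$ changes it by a coboundary. So the part $\beta_h$ of $\overline{\xi_h}$ supported on $C_\Gamma(h)$ is unaffected by such conjugations. Comparing $\overline{\xi_{sh}}$ with $\overline{\xi_{hs}}$, for $s\in C_\Gamma(h)$, shows that $\beta_h$ is central in $kC_\Gamma(h)$. When $p=2$ we will use only that each $\beta_h$ is supported on $2$-elements.

By induction on $|Q|$ we may assume that $\rho$ is the identity on a subgroup $Q_1$ of index $p$ in $Q$. Fix $h\in Q\setminus Q_1$, and set $X=(\cO\Gamma)^{Q_1}$ and $\xi=\xi_h$. Then $\xi\in X$, and $\xi=\xi_{h'}$ for all $h'\in hQ_1$. Let $\tau$ be conjugation by $h$ on $X$. It permutes the basis of $Q_1$-class sums with orbits of length $1$ or $p$. For $\eta\in X$, write $\eta_0$ for the part of $\eta$ on the orbits of length $1$. The relation $\rho(h)^p=h^p$ says that $\prod_{i=0}^{p-1}(1+p\tau^i(\xi))=1$, that is,
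\begin{equation}\label{eq:norm}
\sum_{i}\tau^i(\xi)=-p\sum_{i<j}\tau^i(\xi)\tau^j(\xi)-p^2\cdot(\text{terms of degree at least }3).
\end{equation}

Suppose that $\xi\in\pi^nX$, with $n\geq0$. By~(\ref{eq:norm}), $\xi-\xi_0\equiv\eta-\tau(\eta)$ modulo $p\pi^{2n}X$ for some $\eta\in\pi^nX$. After conjugating $\rho$ by $1+p\eta$, we have $\xi\equiv\xi_0$ modulo $p\pi^{2n}X$. Now~(\ref{eq:norm}) gives
\[
\xi\equiv\xi_0\equiv-\tbinom p2(\xi^2)_0\pmod{p\pi^{2n}X}.
\]
So $\xi\in\pi^{2n}X$ if $n\geq1$, and $\xi\in\pi X$ if $n=0$ and $p>2$.

Now let $n=0$ and $p=2$, so that~(\ref{eq:norm}) reads $\xi+\tau(\xi)=-2\xi\tau(\xi)$ and $\overline\xi$ is fixed by $Q$. Let $h'\in hQ_1$. Take the parts of both sides supported on $C_\Gamma(h')$, divide by $2$ and reduce modulo $\pi$. Since the Brauer homomorphism is multiplicative, we get $\beta_{h'}=\beta_{h'}^2$. A central idempotent is supported on $2'$-elements, so $\beta_{h'}$ is a scalar. Its augmentation is that of $\overline\xi$, so $\beta_{h'}=0$. Each element of a $\tau$-stable $Q_1$-class is centralised by some $h'\in hQ_1$. Hence $\overline{\xi_0}=0$, and again $\xi\in\pi X$.

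Iterating, the conjugating elements converge to an element of $1+pX$. After conjugating by it, $\xi=0$ and $\rho$ is the identity on $Q$.
\end{proof}

\begin{thm}\label{thm:iso}
Let $p$ be any prime, $G$ and $H$ finite groups of characteristic $p$ and $\alpha:\cO G\to\cO H$ an $\cO$-algebra isomorphism. Then there are a group isomorphism $\phi:G\to H$, a homomorphism $\lambda:G\to\cO^\times$ and a unit $a\in\cO H$ such that $\alpha(g)=\lambda(g)a\phi(g)a^{-1}$ for all $g\in G$.
\end{thm}

\begin{proof}
Let $\lambda(g)$ be the augmentation of $\alpha(g)$, and identify $g$ with $\lambda(g)^{-1}\alpha(g)$. Then Assumption~\ref{ass2} holds for some $K$ and $K'$, which we choose with $|K|$ maximal. By Proposition~\ref{prop:enlarge}, $\bG_1=1$. We may assume the conclusions of Lemma~\ref{lem:conj}, so $K=K'$ and $\bH_1=1$.

Now $\bG$ and $\bH$ embed in $\Out(K)$ with the same image. Let $\rho:\bH\to\bG$ be the resulting isomorphism. If $g\in G$ and $h\in H$ induce the same automorphism of $K$, then $gh^{-1}\in A^K$. So $\rho(h)h^{-1}$ lies in the image of $A^K$ for every $h\in\bH$, and it has augmentation $1$. By~(\ref{eq:div}), $\rho$ satisfies the hypotheses of Lemma~\ref{lem:cocycle}. Thus a Sylow $p$-subgroup of $\bG$ is conjugate in $\bA^\times$ to a subgroup of $\bH$. It follows that $\bA\simeq A^{1\times K}$ is a permutation module for $P\times P'$, where $P$ and $P'$ are Sylow $p$-subgroups of $G$ and $H$. By Theorem~\ref{thm:weiss}, so is $A$.

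Hence the invertible bimodule $A$ has trivial source. By~\cite[7.6]{puig} (see also~\cite[Theorem 9.11.2]{linck18}), it has a vertex $\Delta\phi_0$, where $\phi_0:P\to P'$ is an isomorphism between the fusion systems of $G$ and $H$. A group of characteristic $p$ is the model of its fusion system. By the uniqueness of models~\cite[Theorem III.5.10]{ako}, $\phi_0$ extends to an isomorphism $\phi:G\to H$.

Both $A$ and $\cO\up_{\Delta\phi}^{G\times H}$ are indecomposable summands of $\cO\up_{\Delta\phi_0}^{G\times H}$ with a trivial quotient. A transitive permutation module has only one such summand, so they are isomorphic. The image of $1\otimes1$ under an isomorphism is a unit $a\in A$ with $ga=a\phi(g)$ for all $g\in G$.
\end{proof}

\begin{thm}\label{thm:morita}
Let $p>2$ and let $G$ and $H$ be finite groups of characteristic $p$. Every bimodule inducing a Morita equivalence between $\cO G$ and $\cO H$ is isomorphic to $\cO_\lambda\up_{\Delta\phi}^{G\times H}$, for an isomorphism $\phi:G\to H$ and a linear character $\lambda$ of $\Delta\phi\simeq G$. In particular,
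\[
\Pic(\cO G)=\cL(\cO G)\simeq\Hom(G,\cO^\times)\rtimes\Out(G).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:groups}(ii) and Proposition~\ref{prop:degrees}, the equivalence is induced by an isomorphism. Theorem~\ref{thm:iso} then gives the first statement. It follows that $\Pic(\cO G)=\cL(\cO G)$, and that the natural homomorphism from $\Hom(G,\cO^\times)\rtimes\Out(G)$ to $\Pic(\cO G)$ is surjective.

Suppose $(\lambda,\phi)$ lies in the kernel. Considering the trivial module gives $\lambda=1$. Comparing vertices, we may alter $\phi$ by an inner automorphism so that it is the identity on a Sylow $p$-subgroup $P$. Then $g\mapsto\phi(g)g^{-1}$ is a $1$-cocycle with values in $C_G(O_p(G))=Z(O_p(G))$ that vanishes on $P$. It is therefore a coboundary, and $\phi$ is inner.
\end{proof}

\begin{thm}\label{thm:morita2}
Let $p=2$ and let $G$ and $H$ be finite groups of characteristic $2$. Suppose that $O_2(G)$ has an elementary abelian subgroup whose centraliser in $G$ is a $2$-group, and likewise for $H$. Then the conclusions of Theorem~\ref{thm:morita} hold.
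\end{thm}

\begin{proof}
The assumption $p>2$ was used in Theorem~\ref{thm:morita} only to verify the hypothesis of Proposition~\ref{prop:degrees}, which is now given.
\end{proof}

When $O_2(G)$ is abelian, its subgroup $\Omega_1(O_2(G))$ has the required property by~\cite[Theorem 5.2.4]{gor}. We finish with two consequences.

\begin{cor}\label{cor:scott}
Theorem~\ref{thm:iso} holds with $\ZZ_p$ in place of $\cO$. In particular, let $\Gamma$ be a $p$-constrained group, $b$ the principal block of $\ZZ_p\Gamma$ and $\alpha$ an augmentation preserving automorphism of $b$. Then $\alpha$ sends the image in $b$ of a Sylow $p$-subgroup of $\Gamma$ to a conjugate of itself under $b^\times$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:iso} over the Witt vectors of $\overline{\mathbb{F}}_p$. The character $\lambda$ is obtained from $\alpha$ and the augmentation, so it takes values in $\ZZ_p$. The two $\ZZ_p(G\times H)$-modules defined by $\alpha$ and by $(\lambda,\phi)$ become isomorphic after extending scalars. They are therefore isomorphic, by the Noether--Deuring theorem. For the second statement, note that $b=\ZZ_p(\Gamma/O_{p'}(\Gamma))$.
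\end{proof}

The last result places no hypothesis on $H$, and it is the only one that relies on the classification of finite simple groups.

\begin{cor}
Let $p>2$, let $G$ have characteristic $p$ and let $H$ be any finite group. If $\cO G$ and $\cO H$ are Morita equivalent, then $G\simeq H$.
\end{cor}

\begin{proof}
The group $H$ has only one $p$-block. For odd $p$, Harris~\cite{harris} proved that such a group has characteristic $p$. Now apply Theorem~\ref{thm:morita}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ako} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

\bibitem{benson} D.~J.~Benson, \emph{Representations and cohomology II}, Cambridge University Press, 1991.

\bibitem{benson95} D.~J.~Benson, Cohomology of modules in the principal block of a finite group, \emph{New York J. Math.} 1 (1995), 196--205.

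\bibitem{bkl} R.~Boltje, R.~Kessar and M.~Linckelmann, On Picard groups of blocks of finite groups, \emph{J. Algebra} 558 (2020), 70--101.

\bibitem{broue} M.~Brou\'e, Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees, \emph{Ast\'erisque} 181--182 (1990), 61--92.

\bibitem{gor} D.~Gorenstein, \emph{Finite groups}, second edition, Chelsea, 1980.

\bibitem{harris} M.~E.~Harris, On the $p$-deficiency class of a finite group, \emph{J. Algebra} 94 (1985), 411--424.

\bibitem{hertweck} M.~Hertweck, Units of $p$-power order in principal $p$-blocks of $p$-constrained groups, arXiv:math/0612434.

\bibitem{hk} M.~Hertweck and W.~Kimmerle, On principal blocks of $p$-constrained groups, \emph{Proc. London Math. Soc.} (3) 84 (2002), 179--193.

\bibitem{linck10} M.~Linckelmann, Hochschild and block cohomology varieties are isomorphic, \emph{J. London Math. Soc.} (2) 81 (2010), 389--411.

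\bibitem{linck18} M.~Linckelmann, \emph{The block theory of finite group algebras II}, London Math. Soc. Student Texts 92, Cambridge University Press, 2018.

\bibitem{livesey} M.~Livesey, On Picard groups of blocks with normal defect groups, arXiv:1907.12167.

\bibitem{lm} M.~Livesey and C.~Marchi, Picard groups for blocks with normal defect groups and linear source bimodules, arXiv:2008.05857.

\bibitem{msz} J.~W.~MacQuarrie, P.~Symonds and P.~A.~Zalesskii, Infinitely generated pseudocompact modules for finite groups and Weiss' Theorem, \emph{Adv. Math.} 361 (2020), 106925.

\bibitem{puig} L.~Puig, \emph{On the local structure of Morita and Rickard equivalences between Brauer blocks}, Progress in Math. 178, Birkh\"auser, 1999.

\bibitem{rs} K.~W.~Roggenkamp and L.~L.~Scott, Isomorphisms of $p$-adic group rings, \emph{Ann. of Math.} 126 (1987), 593--647.

\bibitem{scott87} L.~L.~Scott, Recent progress on the isomorphism problem, \emph{Proc. Sympos. Pure Math.} 47, Part 1 (1987), 259--273.

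\bibitem{scott90} L.~L.~Scott, Defect groups and the isomorphism problem, \emph{Ast\'erisque} 181--182 (1990), 257--262.

\bibitem{weiss} A.~Weiss, Rigidity of $p$-adic $p$-torsion, \emph{Ann. of Math.} 127 (1988), 317--332.

\end{thebibliography}

\end{document}
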